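\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setitemize{itemsep=0pt}
\setenumerate{itemsep=0pt}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
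\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Irreducibility of O'Grady's moduli spaces of bundles\\ on hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Grady recently described one component of certain moduli spaces of stable projective bundles on hyperk\"ahler manifolds of $K3^{[2]}$-type, and asked whether there are others.
We show that there are none. The whole moduli space is a hyperk\"ahler manifold of $K3^{[a^2+1]}$-type.
\end{abstract}

\section{Introduction}
A compact hyperk\"ahler manifold is of $K3^{[n]}$-type if it deforms to the Hilbert scheme of $n$ points on a K3 surface.
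We write $q$ for its Beauville--Bogomolov--Fujiki form.
The basic examples are moduli spaces of stable sheaves on K3 surfaces, which for a primitive Mukai vector and a generic polarization are smooth and irreducible \cite{Mukai, Yoshioka}.
Much less is known about sheaves on hyperk\"ahler manifolds of higher dimension.
O'Grady proved uniqueness for a series of rigid bundles \cite{OG22}.
In the examples with positive-dimensional moduli found by Markman \cite{MarkmanIso}, Bottini \cite{Bottini} and O'Grady \cite{OG24, OG26}, what is described is a component of the moduli space.

In this paper we determine the entire moduli space for the series studied in \cite{OG26}.
Let $X$ be of $K3^{[2]}$-type.
A holomorphic $\BP^{N-1}$-bundle $P$ on $X$ with adjoint bundle $\Fg(P)$ has characteristic classes
\[ \eta(P) \in H^2(X,\BZ/N\BZ), \qquad \Delta(P) = c_2(\Fg(P)) \in H^4(X,\BZ). \]
If $P = \BP(V)$, these are $c_1(V)$ modulo $N$ and the discriminant $\Delta(V) = c_1(V)^2 - 2N \ch_2(V)$.
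Fix an integer $a \geq 1$ and a class $\gamma \in H^2(X,\BZ)$ of divisibility $1$ with $q(\gamma) \equiv 2a^2-2$ modulo $4a$.
For a K\"ahler class $\omega$, let $M_a(X,\gamma,\omega)$ be the analytic moduli space of $\omega$-slope stable $\BP^{N-1}$-bundles with\footnote{These are the invariants of the bundles constructed in \cite{OG26}, where the moduli space is denoted by $M_{\overline{\mathbf{w}}_a}(X,\omega)$. The coefficient of $c_2(X)$ is printed there as $4a^6/3$. Lemma~\ref{lemma:Chern} below gives $N^2/12 = 16a^6/3$ for the same bundles.}
\begin{equation} \label{invariants}
N = 8a^3, \qquad \eta(P) = 4a^2 \gamma, \qquad \Delta(P) = \frac{N^2}{12}\, c_2(X).
\end{equation}
Following \cite{OG26}, a \emph{wall} is a hyperplane $\xi^{\perp}$ with $\xi \in \Pic(X)$ and $-2^{16} \cdot 5 \cdot a^{18} \leq q(\xi) < 0$.

For $\omega$ off the walls, O'Grady showed that $M_a(X,\gamma,\omega)$ has an irreducible component whose normalization is a symplectic manifold bimeromorphic to one of $K3^{[a^2+1]}$-type \cite[Thm.~1.1]{OG26}.
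He proved that this normalization is K\"ahler if $\Pic(X)=0$ or $\omega$ is ample, and left the following open.

\begin{question}[{O'Grady, \cite[Remark 1.2]{OG26}}] \label{question:OG}
Is $M_a(X,\gamma,\omega)$ irreducible?
\end{question}

Our main result answers this for all $a$ and all $X$.

\begin{thm} \label{thm:main}
Let $X$ be of $K3^{[2]}$-type, let $a, \gamma$ be as above, and let $\omega$ be a K\"ahler class off the walls.
Then $M_a(X,\gamma,\omega)$ is smooth, compact, connected and K\"ahler. It is a hyperk\"ahler manifold of $K3^{[a^2+1]}$-type.
Conversely, every hyperk\"ahler manifold of $K3^{[a^2+1]}$-type is isomorphic to some $M_a(X,\gamma,\omega)$.
\end{thm}

In particular no normalization is needed, and the K\"ahler property expected in \cite[Remark 1.5]{OG26} always holds.
Note that \eqref{invariants} does not fix the higher Chern classes. By the theorem they are determined by stability.
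Section~\ref{sec:prelim} contains background and the construction of a family of bundles, and Section~\ref{sec:proof} the proof.
Two further questions are raised in Section~\ref{sec:open}.
The appendix treats sheaves on the square of a K3 surface.

Here is the idea. By deforming along twistor lines we may take $X = S^{[2]}$ for a K3 surface $S$ of very large degree.
The Bridgeland--King--Reid equivalence identifies O'Grady's general bundle with
\[ (F \boxtimes E) \oplus (E \boxtimes F), \]
where $E$ is a fixed spherical bundle on $S$ and $F$ varies.
We apply the same equivalence to an arbitrary stable bundle $V$ and try to recover $F$ as the sheaf of maps from $E$ along the fibers of $S \times S \to S$.
Riemann--Roch gives a lower bound for the number of such maps to and from $E$.
Stability, expressed through the trace of the involution along the diagonal, gives an upper bound. The two bounds agree, and this determines $V$.

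The bundles $\CG(F)$ and $\CQ$ used below, the isometry $\psi$, and the geometry of the space of sheaves $F$ are due to O'Grady \cite{OG22, OG24, OG26}.
In place of his semistable reduction we use a cone construction which for $E = \CO_S$ is the functor studied by Addington \cite{Addington}.
Deforming a universal bundle along pairs of twistor lines is a method of Markman \cite{MarkmanBB, MarkmanIso}, built on work of Verbitsky \cite{VerbHH}.
The use of Riemann--Roch is modelled on Mukai's proof that rigid stable bundles on a K3 surface are unique \cite{Mukai}.

\section{Preliminaries} \label{sec:prelim}
\subsection{Projective bundles on hyperk\"ahler manifolds}
Stability means slope stability unless we say otherwise. A projective bundle is stable if an associated twisted vector bundle is.
A hyperk\"ahler metric on a compact manifold (which may be a product) gives a sphere of complex structures, the twistor line, and an action of $SU(2)$ on forms.
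A cohomology class is $SU(2)$-invariant if and only if it is of type $(p,p)$ for each of these complex structures.
We use the following known results.

\begin{enumerate}
\item[(H1)] A projective bundle $P$ is stable if and only if it admits a Hermite--Einstein connection and $H^0(\Fg(P))=0$. The connection is unique, so two stable bundles are isomorphic if and only if their connections are gauge equivalent \cite{AB}.
\item[(H2)] If $P$ is stable and $\Delta(P)$ is $SU(2)$-invariant, then this connection has $SU(2)$-invariant curvature. A unitary connection with invariant curvature is Hermite--Einstein for every complex structure on the twistor line, and the numbers $h^i(\Fg(P))$ do not depend on the complex structure \cite{VerbHH}; see \cite{MarkmanBB} for the twisted setting.
\item[(H3)] Let $V_1, V_2$ be stable vector bundles on a hyperk\"ahler fourfold with invariant discriminants and slopes $\mu(V_1) > \mu(V_2)$. Then $\Ext^i(V_1,V_2)=0$ for $i \leq 1$. This is Verbitsky's vanishing theorem \cite{VerbVan}. It is stated there for the tensor product of a line bundle with a bundle of invariant curvature. The proof rests on a local Bochner identity, and the connection on $V_1^{\vee} \otimes V_2$ is locally of this form.
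\item[(H4)] The walls are locally finite, and stability of a bundle with invariants \eqref{invariants} is constant on each open chamber of the K\"ahler cone \cite[Sec.~2]{OG26}.
\end{enumerate}

\subsection{The BKR equivalence for Hilbert squares}
Let $S$ be a projective K3 surface and $X = S^{[2]}$.
We have $H^2(X,\BZ) = \theta(H^2(S,\BZ)) \oplus \BZ \delta$, where $\theta$ is the natural isometric embedding, $2\delta$ is the class of the locus of non-reduced subschemes, and $q(\delta)=-2$.
Let $\mathsf{s}$ be the class of the surface of subschemes through a given point. Then
\begin{equation} \label{c2} c_2(X) = 24\, \mathsf{s} - 3 \delta^2, \end{equation}
since $H^4(X,\BQ) = \Sym^2 H^2(X,\BQ)$ and both sides pair with $y^2$ to $30 q(y)$.

Let $\Gamma \subset S \times S$ be the diagonal and $\iota$ the involution exchanging the factors. Consider
\[ S \times S \xleftarrow{\ \tau\ } Z \xrightarrow{\ \rho\ } X, \qquad p_i = \pr_i \circ \tau, \]
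where $\tau$ is the blow-up of $\Gamma$ and $\rho$ is the quotient by $\iota$.
The map $(p_1,\rho)$ embeds $Z$ in $S \times X$ as the universal subscheme.
By \cite{BKR}, in the convention of \cite{Krug}, the functor
\[ \Psi : D^b_{\iota}(S \times S) \to D^b(X), \qquad \CA \mapsto (\rho_{\ast} L\tau^{\ast} \CA)^{\iota} \]
is an equivalence. Its inverse is the right adjoint $V \mapsto R\tau_{\ast}(\rho^{\ast} V \otimes \omega_{\rho})$.

For an equivariant vector bundle $\CA$ there is an exact sequence
\begin{equation} \label{modification}
0 \to \rho^{\ast} \Psi(\CA) \to \tau^{\ast} \CA \to \tau^{\ast} (\CA|_{\Gamma})^{-} \to 0,
\end{equation}
where $(\CA|_{\Gamma})^-$ is the anti-invariant part.
If an equivariant sheaf $\CA$ is locally free at the generic point of $\Gamma$, let $\tr(\CA)$ be the trace of $\iota$ on its fiber there.
By \eqref{modification}, the coefficient of $\delta$ in $c_1(\Psi(\CA))$ is
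\begin{equation} \label{delta coefficient} \tfrac{1}{2}\big( \tr(\CA) - \rk(\CA) \big). \end{equation}

\subsection{Sheaves on the K3 surface} \label{subsec:K3}
From now on we put
\[ r = 2a, \qquad N = 2ar^2 = 8a^3. \]
Choose a K3 surface $S$ with $\Pic(S) = \BZ L$, where $L$ is ample and
\begin{equation} \label{large degree} L^2 = 2rs-2 \geq N^4 \quad \text{for an even integer } s. \end{equation}
Let $E$ be the stable spherical vector bundle with Mukai vector $v(E) = (r,L,s)$.
Everything below applies equally with $E^{\vee}$ in place of $E$.

We say that a sheaf on $S$ is \emph{of type $E$} if it is torsion-free and semistable with $c_1/\rk = c_1(E)/r$.
Such a sheaf $G$ has Mukai vector
\[ v(G) = k\, v(E) - j(G)\, \pt \]
for integers $k$ and $j(G)$, where $\pt$ is the class of a point. The function $j$ is additive.

\begin{lemma} \label{lemma:j}
Let $G$ be of type $E$. Then $j(G) \geq 0$, with equality only if $G \cong E^{\oplus k}$.
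If $j(G)=1$, then $G$ is Gieseker stable if and only if $\Hom(E,G)=0$.
\end{lemma}
\begin{proof}
If $G$ is stable, then $v(G)^2 = 2k(rj-k) \geq -2$. Hence $j \geq 0$, and $j=0$ forces $k=1$ and $G \cong E$.
The first claim follows from a Jordan--H\"older filtration and $\Ext^1(E,E)=0$.
If $j(G)=1$, a proper saturated subsheaf $G'$ of type $E$ is Gieseker destabilizing exactly when $j(G')=0$.
\end{proof}

Let $W$ be the moduli space of Gieseker stable sheaves $G$ with $v(G) = a\, v(E^{\vee}) - \pt$.
This vector is primitive of square $2a^2$, so $W$ is a projective hyperk\"ahler manifold of $K3^{[a^2+1]}$-type \cite{Yoshioka}.
Since $s$ is even we have $\gcd(ar, aL^2, as-1)=1$, so there is a universal sheaf.
It will be convenient to work with the derived duals $F = G^{\vee}$, and we also write $F \in W$ for these. They satisfy
\[ v(F) = w := a\, v(E) - \pt, \qquad \chi(E,F) = 2a-r = 0, \]
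and $\Ext^i(E,F) = \Ext^i(G,E^{\vee})$ vanishes for $i \neq 0,1$.
The next lemma is part of the analysis in \cite[Sec.~3]{OG26}.

\begin{lemma} \label{lemma:general member}
A general $F \in W$ is a stable vector bundle with $R\Hom(E,F)=0$.
\end{lemma}
\begin{proof}
If $G$ is not locally free, then by Lemma~\ref{lemma:j} it has colength one in $(E^{\vee})^{\oplus a}$. Such stable sheaves depend on $a^2+2$ parameters.
Let $G$ be locally free with $k = \dim \Hom(G,E^{\vee}) > 0$. By stability and Lemma~\ref{lemma:j} we have $k<a$, and $G \to (E^{\vee})^{\oplus k}$ is surjective.
Its kernel $G_0$ has no maps to or from $E^{\vee}$. Hence $G_0$ is Gieseker stable with $v(G_0)^2 = 2a^2-2k^2$ and $\dim \Ext^1(E^{\vee},G_0) = 2k$.
These $G$ therefore depend on at most $2a^2+2-k^2$ parameters.

As $\dim W = 2a^2+2$, a general $G$ is locally free with $\Hom(G,E^{\vee})=0$, and so $R\Hom(E,F)=0$.
It is stable, because a proper torsion-free quotient of type $E^{\vee}$ would have $j=0$.
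\end{proof}

\subsection{A family of vector bundles} \label{subsec:family}
Give $E \boxtimes E$ its natural linearization, as in \cite{Ploog}. For $F \in D^b(S)$ define
\[ I(F) = (F \boxtimes E) \oplus (E \boxtimes F), \qquad \CG(F) = \Psi(I(F)), \qquad \CQ = \Psi(E \boxtimes E). \]
Thus $\CG(F) = \rho_{\ast}(p_1^{\ast} F \otimes p_2^{\ast} E)$.
Put $\gamma_0 = \theta(c_1(E)) - a \delta$. This class has divisibility $1$ and $q(\gamma_0) \equiv 2a^2-2$ modulo $4a$.

\begin{lemma}[cf.\ \cite{OG22, OG24}] \label{lemma:Chern}
For $F \in W$ the object $\CG(F)$ has rank $N$, and
\[ c_1(\CG(F)) = 4a^2 \gamma_0, \qquad \Delta(\CG(F)) = \frac{N^2}{12}\, c_2(X), \qquad \Delta(\CQ) = \frac{r^2(r^2-1)}{12}\, c_2(X). \]
\end{lemma}
\begin{proof}
We may take $F$ locally free. The formula for $c_1$ follows from \eqref{modification}.
For the discriminants we twist formally so that $c_1(E)=0$. Then $v(E) = (r,0,1/r)$ and $w = (ar,0,-1/2)$.
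In both cases $\ch(\CA) = n + u (\pt_1 + \pt_2) + \ldots$, and $(\CA|_{\Gamma})^-$ has rank $k$ and $c_1=0$, where
\[ (n,u,k) = (N,-N,N/2) \ \text{ for } I(F), \qquad (n,u,k) = \big(r^2, 1-r^2, \tbinom{r}{2}\big) \ \text{ for } E \boxtimes E. \]
By \eqref{modification} we get $\Delta(\Psi(\CA)) = -2nu\, \mathsf{s} - k(n-k) \delta^2$. Now use \eqref{c2}.
\end{proof}

When $R\Hom(E,F) \neq 0$ the object $\CG(F)$ has to be corrected.
Let $\CN = p_2^{\ast} E$, viewed as a sheaf on $S \times X$ supported on $Z$.
The inclusion $\rho^{\ast} \CQ \to p_1^{\ast} E \otimes p_2^{\ast} E$ gives a map
\begin{equation} \label{evaluation} E^{\vee} \boxtimes \CQ \to \CN. \end{equation}
Over a point $\zeta \in X$ it is given by contraction, as follows.
If $\zeta = \{x,y\}$ is reduced, then $\CQ_{\zeta} = E_x \otimes E_y$, and $\CN_{\zeta}$ has stalk $E_y$ at $x$ and $E_x$ at $y$.
If $\CO_{\zeta} = \BC[t]/(t^2)$ is supported at $x$, then after trivializing $E$ near $x$ we have
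\[ \CQ_{\zeta} = \Sym^2 E_x \oplus t \cdot {\wedge}^2 E_x, \qquad \CN_{\zeta} = \CO_{\zeta} \otimes E_x. \]
In particular \eqref{evaluation} is surjective, and its kernel $\CK$ is flat over $X$.
Let $\CF$ be the derived dual of the universal sheaf on $S \times W$, and set
\[ \CV = R\pr_{X \times W \ast}( \CK \otimes^L \CF )[1] \in D^b(X \times W). \]
Its restriction $\CV_F$ to $X \times \{F\}$ fits into an exact triangle
\begin{equation} \label{triangle} R\Hom(E,F) \otimes \CQ \to \CG(F) \to \CV_F. \end{equation}
Here $b \in \Ext^{\ast}(E,F)$ acts through $(b \boxtimes 1, 1 \boxtimes b) : E \boxtimes E \to I(F)$.
Since $\chi(E,F)=0$, we have $\ch(\CV_F) = \ch(\CG(F))$.

\begin{lemma} \label{lemma:locally free}
$\CV$ is a vector bundle of rank $N$.
\end{lemma}
\begin{proof}
The derived fiber of $\CV$ at $(\zeta, G^{\vee})$ is $R\Hom(G,\CK_{\zeta})[1]$.
By Serre duality it suffices to show that there are no maps between $G$ and $\CK_{\zeta}$ in either direction.

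A non-zero $u \in \CQ_{\zeta}$ defines a map $E^{\vee} \to \CN_{\zeta}$ whose image has length at least $2$.
For reduced $\zeta$ this holds because the map is non-zero at both points.
Otherwise write $u = u_+ + t u_-$. If $u_+ \neq 0$, the image contains a free $\CO_{\zeta}$-module. If $u_+=0$, the skew tensor $u_-$ has rank at least $2$.
Now the image of a non-zero map $G \to \CK_{\zeta}$ is of type $E^{\vee}$ with $j \leq 1$.
It therefore has colength at most $1$ in $E^{\vee} \otimes U$ for some non-zero $U \subset \CQ_{\zeta}$. This contradicts the bound just proved.

Next let $f : \CK_{\zeta} \to G$ be non-zero. Its double dual $E^{\vee} \otimes \CQ_{\zeta} \to G^{\vee\vee}$ does not factor through $G$, since $\Hom(E^{\vee},G)=0$.
Hence $G^{\vee\vee} = (E^{\vee})^{\oplus a}$ and $G^{\vee\vee}/G = \CO_x$ for a point $x$, and $f$ induces a non-zero map $\CN_{\zeta} \to \CO_x$.
The resulting linear map $\CQ_{\zeta} \to E_x$ factors through $\BC^a$.
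But it is surjective by the description of \eqref{evaluation}, and $\dim E_x = 2a$. This is a contradiction.
\end{proof}

\begin{lemma} \label{lemma:Ext}
For $F, F' \in W$ and $i \leq 1$ we have $\Ext^i(\CV_{F'}, \CV_F) \cong \Ext^i(F',F)$.
\end{lemma}
\begin{proof}
Let $B = \Ext^{\ast}(E,F)$, which lies in degrees $0,1$, and let $B' = \Ext^{\ast}(F',E)$, which lies in degrees $1,2$.
Let $R = \Ext^{\ast}(E,E) = \BC[x]/(x^2)$ with $\deg x = 2$.
We compute on $S \times S$ by the K\"unneth formula.

The space $\Ext^{\ast}(\CQ,\CQ)$ has basis $1$, $x_1+x_2$, $x_1x_2$. The map
\[ B \otimes \Ext^{\ast}(\CQ,\CQ) \to \Ext^{\ast}(\CQ,\CG(F)) = B \otimes R \]
restricts to an isomorphism on $B \otimes \langle 1, x_1+x_2 \rangle$. So $\Ext^{\ast}(\CQ,\CV_F)$ lies in degrees $3,4$.
The triangle \eqref{triangle} for $F'$ then gives $\Ext^i(\CV_{F'},\CV_F) = \Ext^i(\CG(F'),\CV_F)$ for $i \leq 1$.

Applying $\Ext^{\ast}(\CG(F'),-)$ to the first arrow of \eqref{triangle} yields
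\[ B \otimes B' \otimes R \to \big( \Ext^{\ast}(F',F) \otimes R \big) \oplus \big( B' \otimes B \big). \]
In degrees $\leq 2$ the source is $B \otimes B' \otimes 1$, which maps isomorphically to the second summand. The claim follows.
\end{proof}

For an isometry $\psi : H^2(X,\BQ) \to H^2(W,\BQ)$ we write $[\psi] = \sum_i y_i^{\ast} \otimes \psi(y_i)$, where $y_i$ and $y_i^{\ast}$ are dual bases for $q$.
We call a class \emph{persistent} if it stays of Hodge type $(p,p)$ on all K\"ahler deformations. Let $\omega_{\epsilon} = \theta(L) - \epsilon \delta$.

\begin{lemma} \label{lemma:discriminant}
There are a Hodge isometry $\psi$ and a persistent class $\Delta_W \in H^4(W,\BQ)$ with
\begin{equation} \label{universal discriminant}
\Delta(\CV) = \frac{N^2}{12}\, c_2(X) \otimes 1 + 2Nr\, [\psi] + 1 \otimes \Delta_W.
\end{equation}
Moreover $\psi(\omega_{\epsilon})$ is a K\"ahler class for all small $\epsilon>0$.
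\end{lemma}
\begin{proof}
The first K\"unneth component is given by Lemma~\ref{lemma:Chern}.
For the last, note that
\[ v(\CK_{\zeta}) = r^2 v(E^{\vee}) - 2r\, \pt = 2r\, v(G). \]
So $\ch(\CV|_{\{\zeta\} \times W})$ is a multiple of the Chern character of the relative $R\Hom$ from the universal sheaf to a fixed $G$.
The discriminant of this complex is persistent by a theorem of Markman \cite{MarkmanBB}.

For the middle component we twist as in Lemma~\ref{lemma:Chern}. Then $w^{\perp} = H^2(S,\BQ) \oplus \BQ\, v(E)$.
After a further twist by a $\BQ$-line bundle on $W$, we can write $v(\CF) = w \otimes 1 + \phi + \ldots$ with $\phi \in w^{\perp} \otimes H^2(W,\BQ)$.
The Mukai pairing with $\phi$ is a Hodge isometry $\vartheta : w^{\perp} \to H^2(W,\BQ)$, see \cite{Yoshioka}.

By \eqref{triangle} and \eqref{delta coefficient}, the transform with kernel $\CK[1]$ sends $x \in H^2(S)$ and $v(E)$ to classes of rank $0$, with first Chern classes $r\theta(x)$ and $-r\delta$.
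Hence $c_1(\CV) \in H^2(X)$, and the middle component of $\Delta(\CV)$ is $2Nr[\psi]$, where
\[ \psi(\theta(x)) = -\vartheta(x), \qquad \psi(\delta) = \vartheta(v(E)). \]
This is an isometry because $v(E)^2 = -2 = q(\delta)$.

The class $\psi(\theta(L))$ is the Donaldson class of $L$, which is nef \cite[Ch.~8]{HL}.
The class $D = \psi(\delta) = -c_1( R\pr_{W\ast}(E^{\vee} \otimes \CF) )$ is effective by Lemma~\ref{lemma:general member}.
So the ample cone of $W$, which is two-dimensional, lies in the half-plane $q(-,D)>0$ and has $\psi(\theta(L))$ on its boundary.
Since $q(D)=-2$, it contains $\psi(\theta(L)) - \epsilon D$ for small $\epsilon > 0$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
\subsection{Reduction} \label{subsec:reduction}
Let $X$ and $W$ be for the moment arbitrary manifolds of $K3^{[2]}$- and $K3^{[a^2+1]}$-type.
Let $\psi : H^2(X,\BQ) \to H^2(W,\BQ)$ be a Hodge isometry, and let $\omega$ be a K\"ahler class such that $\psi(\omega)$ is K\"ahler.
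We call a $\BP^{N-1}$-bundle $\CP$ on $X \times W$ a \emph{complete family} for $(X,\gamma,\omega)$ if:
\begin{enumerate}
\item[(i)] $\Delta(\CP)$ has the form \eqref{universal discriminant} with $\Delta_W$ persistent;
\item[(ii)] $\CP$ is stable with respect to $\omega + t \psi(\omega)$ for some $t>0$;
\item[(iii)] the restrictions $\CP_z$, $z \in W$, are pairwise non-isomorphic, lie in $M_a(X,\gamma,\omega)$, and satisfy $h^1(\Fg(\CP_z)) = \dim W$;
\item[(iv)] every point of $M_a(X,\gamma,\omega)$ is of the form $\CP_z$.
\end{enumerate}
A K\"ahler class is \emph{very general} if it is orthogonal to no non-zero class in $\Pic(X)$.

\begin{prop} \label{prop:reduction}
If a complete family exists for one triple $(X,\gamma,\omega)$ with $\omega$ very general, then Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
\emph{Step 1: A complete family gives an isomorphism $W \cong M_a(X,\gamma,\omega)$.}
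A stable projective bundle on $X$ has no non-trivial automorphisms, since $\Pic(X)$ is torsion-free.
So the germ of the moduli space at $\CP_z$ embeds in $H^1(\Fg(\CP_z))$.
Composing with the classifying map gives an injective holomorphic map between manifolds of the same dimension, hence an open embedding.
The classifying map is therefore a local isomorphism. It is bijective by (iii) and (iv).

\vspace{5pt}
\emph{Step 2: Complete families move along twistor lines.}
Choose hyperk\"ahler metrics on $X$ and $W$ with K\"ahler classes $\omega$ and $t\psi(\omega)$, such that $t\psi$ matches the two triples of K\"ahler classes.
Then $\psi$ is a Hodge isometry for every complex structure on the twistor line of $X \times W$. So $\Delta(\CP)$ is $SU(2)$-invariant.
By (H2), $\CP$ carries a connection with invariant curvature, and so does every $\CP_z$.

By (H1) and (H2), at every point of the twistor line the moduli space is the set of gauge equivalence classes of connections with invariant curvature, with invariants \eqref{invariants}, and with no parallel sections of the adjoint bundle.
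This set does not depend on the complex structure. Neither does the map from $W$ to it, nor the number $h^1(\Fg(\CP_z))$. Thus (i)--(iv) persist.

If $\Pic(X)=0$, then also $\Pic(X \times W)=0$, so stability on $X$ and on $X \times W$ does not depend on the K\"ahler class.
The K\"ahler cones of $X$ and $W$ are their positive cones \cite{Huybrechts}, and $\psi$ identifies them.
In this case a complete family for one $\omega$ is a complete family for all.

\vspace{5pt}
\emph{Step 3: Conclusion.}
Let $(X',\gamma',\omega')$ be as in the theorem. By (H4) we may assume that $\omega'$ is very general.
The monodromy group in $K3^{[2]}$-type is $O^+(H^2)$ by \cite{MarkmanSurvey}.
By Eichler's criterion \cite{GHS} it moves a class of divisibility $1$ and square $2k$ to $u_1 + k u_2$, where $u_1,u_2$ is the standard basis of a fixed hyperbolic plane.
Since $q(\gamma) \equiv q(\gamma')$ modulo $4a$, we can mark $X$ and $X'$ so that they lie in the same component of the marked moduli space and $\gamma \equiv \gamma'$ modulo $2a$.

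The twistor line of a very general K\"ahler class contains points with trivial Picard group.
Any two such points in one component are joined by a chain of twistor lines which meet at points with trivial Picard group \cite{VerbCoh, MarkmanBB}.
By Step 2 we obtain a complete family for $(X',\gamma',\omega')$, and Step 1 gives the first claim.
For the converse, join $W$ to a given manifold of $K3^{[a^2+1]}$-type by such a chain, and let $X$ follow by means of $\psi^{-1}$.
\end{proof}

We return to $X = S^{[2]}$ and the bundle $\CV$ of Section~\ref{subsec:family}.
For a subsheaf $V'$ of a vector bundle $V$ on $X$ with $0 < \rk V' < \rk V$, write
\begin{equation} \label{xi}
\xi(V') = \rk(V)\, c_1(V') - \rk(V')\, c_1(V) = x\, \theta(L) + y\, \delta.
\end{equation}
Then $V$ is $\omega_{\epsilon}$-stable if and only if $q(\xi(V'),\omega_{\epsilon}) = x L^2 + 2 \epsilon y < 0$ for all $V'$.
If always $x \leq -1$, this holds for small $\epsilon$, because the degrees of subsheaves with respect to a fixed ample class are bounded above.
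This applies to $\CQ$, and to $\CV_F = \CG(F)$ for general $F \in W$.
Indeed, $E \boxtimes E$ is stable, and $I(F)$ is a sum of two non-isomorphic stable bundles exchanged by $\iota$.

We now fix an irrational $\epsilon>0$ so small that the following hold, for both $E$ and $E^{\vee}$:
the classes $\omega_{\epsilon'}$ with $0 < \epsilon' \leq 2\epsilon$ are K\"ahler and off the walls, $\psi(\omega_{\epsilon})$ is K\"ahler, and $\CQ$ is $\omega_{\epsilon}$-stable.
The class $\omega = \omega_{\epsilon}$ is very general.

\begin{lemma} \label{lemma:family stable}
$\BP(\CV)$ satisfies (i)--(iii) for $(X,\gamma_0,\omega)$.
\end{lemma}
\begin{proof}
Condition (i) is Lemma~\ref{lemma:discriminant}.
For a subsheaf of $\CV$ of intermediate rank, define $\xi = \xi_X + \xi_W$ as in \eqref{xi}.
A general $\CV_F$ is $\omega_{2\epsilon}$-stable by (H4). Restricting to it gives $q(\xi_X,\omega_{2\epsilon})<0$ and $q(\xi_X,\omega_0) \leq -L^2$, so $q(\xi_X,\omega) < -L^2/2$.
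Embedding $\CV$ in a direct sum of line bundles shows that $q(\xi_W,\psi(\omega))$ is bounded above.
The degree of $\xi$ with respect to $\omega + t\psi(\omega)$ is a positive multiple of
\[ t\, q(\xi_X,\omega) + c\, q(\xi_W,\psi(\omega)) \]
for a constant $c>0$. Hence (ii) holds for large $t$.

By (H2), as in Step 2 above, every $\BP(\CV_F)$ now carries a connection with invariant curvature.
By Lemma~\ref{lemma:Ext} the $\CV_F$ are simple, hence stable by (H1). The same lemma gives the rest of (iii).
\end{proof}

It remains to prove (iv). As $\gamma_0$ is algebraic, every point of $M_a(X,\gamma_0,\omega)$ is of the form $\BP(V)$ for an $\omega$-stable vector bundle $V$ with
\begin{equation} \label{V invariants}
\rk V = N, \qquad c_1(V) = 4a^2 \gamma_0, \qquad \Delta(V) = \frac{N^2}{12}\, c_2(X).
\end{equation}
We fix such a bundle and have to show that $V \cong \CV_F$ for some $F \in W$.
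By (H4), $V$ is $\omega_{\epsilon'}$-stable for all $0<\epsilon' \leq \epsilon$. So in the notation \eqref{xi}, every subsheaf satisfies
\begin{equation} \label{lex} x<0, \qquad \text{or} \qquad x=0 \ \text{ and } \ y<0. \end{equation}
The bundle $V^{\ast} := V^{\vee}(-\delta)$ satisfies the same assumptions with $E^{\vee}$ in place of $E$.

\subsection{Key estimate} \label{subsec:key}
Let $\CA = \Psi^{-1}(V)$. It agrees with $\rho^{\ast}V$ away from $\Gamma$.
Its cohomology sheaves are a torsion-free sheaf $\CH^0(\CA)$ and a sheaf $\CH^1(\CA)$ supported on $\Gamma$. Put
\[ \tV = \CH^0(\CA)^{\vee\vee}. \]
This is an equivariant reflexive sheaf, locally free off $\Gamma$.
The corresponding sheaf for $V^{\ast}$ is $\tV^{\vee}$, with the linearization twisted by the sign character.

Let $L_i = \pr_i^{\ast} L$. We call a torsion-free sheaf $\CT$ on $S \times S$ \emph{balanced} if its restriction to a general fiber of either projection is of type $E$.
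We call it \emph{tight} if moreover $\Delta(\CT) L_1 L_2 = 0$.
The properties of tight sheaves that we need are proved in Appendix~\ref{sec:appendix}.

\begin{prop} \label{prop:tight}
The sheaf $\tV$ is tight and equal to $\CH^0(\CA)$. Up to codimension $2$ its Chern character is that of $I(F)$, $F \in W$.
We have $\tr(\tV)=0$, and $\tr(\CS)<0$ for every saturated, balanced, $\iota$-invariant subsheaf $0 \neq \CS \subsetneq \tV$.
\end{prop}
\begin{proof}
By \eqref{V invariants} and Grothendieck--Riemann--Roch, $\ch(\CA)$ and $\ch(I(F))$ agree up to codimension $2$.
Let $\ell \geq 0$ be the sum of the lengths of $\tV/\CH^0(\CA)$ and $\CH^1(\CA)$ at the generic point of $\Gamma$. Then
\begin{equation} \label{Delta tilde} \Delta(\tV) = 2N^2 (\pt_1 + \pt_2) - 2N \ell\, [\Gamma]. \end{equation}

We claim that $\tV$ is semistable with respect to $H_t = L_1 + tL_2$ for all $t \geq 1$.
For $t=1$ a maximal destabilizing subsheaf would be $\iota$-invariant. It would descend to a subsheaf of $V$ with $x>0$, contradicting \eqref{lex}.

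For a subsheaf of $\tV$, define $\xi = m_1 L_1 + m_2 L_2$ as in \eqref{xi}. Its $H_t$-degree has the sign of $m_1 t + m_2$, and the integers $m_1,m_2$ are bounded above.
If the claim fails, there is therefore a rational $t \geq 1$ at which $\tV$ is semistable and has a saturated subsheaf with $m_1 \neq 0$ and $m_2 = -m_1 t$.
Bogomolov's inequality for this subsheaf and for the quotient gives $-\xi^2 H_t^2 \leq \frac{N^2}{4} \Delta(\tV) H_t^2$. By \eqref{Delta tilde} this implies
\[ 2 m_1^2 t^2 (L^2)^2 \leq \tfrac{1}{2} N^4 (1+t^2) L^2 \leq N^4 t^2 L^2, \]
which contradicts \eqref{large degree}.

Letting $t \to \infty$ and using the symmetry, we see that $\tV$ is balanced.
By Lemma~\ref{lemma:kappa} and \eqref{Delta tilde} we have $0 \leq \Delta(\tV) L_1 L_2 = -2N \ell L^2$. So $\ell=0$ and $\tV$ is tight.
Thus $\CA \cong \tV$ outside a subset of $\Gamma$ of dimension at most $1$, whose preimage in $Z$ has codimension at least $2$.
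Sections of the vector bundle $\rho^{\ast} V \otimes \omega_{\rho}$ extend over this preimage, so $\CH^0(\CA) = \tV$.
Moreover $V \cong \Psi(\tV)$ outside codimension $2$.

Now \eqref{delta coefficient} gives $\tr(\tV)=0$.
For $\CS$ as in the statement, $\Psi(\CS)$ defines a subsheaf of $V$ with $x=0$ and $y = N \tr(\CS)/2$. So $\tr(\CS)<0$ by \eqref{lex}.
\end{proof}

Our candidate for $F$ is built from the following two sheaves on $S$:
\[ F_V = \pr_{1\ast}( \tV \otimes \pr_2^{\ast} E^{\vee} ), \qquad F_{V^{\ast}} = \pr_{1\ast}( \tV^{\vee} \otimes \pr_2^{\ast} E ). \]
By Lemma~\ref{lemma:pushforward} they are vector bundles, possibly zero, of type $E$ and $E^{\vee}$.

\begin{prop} \label{prop:key}
Both $F_V$ and $F_{V^{\ast}}$ have rank $ar$ and satisfy $j \leq 1$.
\end{prop}
\begin{proof}
Let $h$ and $h^{\ast}$ be the two ranks.

\vspace{5pt}
\emph{Step 1: The lower bound.}
Let $\tV_p$ be the restriction of $\tV$ to $\{p\} \times S$ for general $p$. Its Mukai vector is $ar\, v(E) + r\, w$. Hence
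\begin{equation} \label{lower bound}
h + h^{\ast} = \dim \Hom(E,\tV_p) + \dim \Hom(\tV_p,E) \geq \chi(E,\tV_p) = 2ar.
\end{equation}

\emph{Step 2: The upper bound.}
By Lemma~\ref{lemma:pushforward}, $F_V \boxtimes E$ is a saturated subsheaf of $\tV$, and so is its image $E \boxtimes F_V$ under $\iota$.
Their intersection $\CZ$ is tight and reflexive. It restricts to a sum of copies of $E$ on the general fibers of both projections.
Lemma~\ref{lemma:pushforward} therefore gives $\CZ \cong M \boxtimes E$, and restricting to a fiber of $\pr_2$ shows that $M \cong E^{\oplus b}$ for some $b \geq 0$.

So $\CZ$ is an equivariant direct sum of $b$ copies of $E \boxtimes E$, each of trace $\pm r$.
By Proposition~\ref{prop:tight} all the signs are negative.
The kernel of $I(F_V) \to \tV$ is $\CZ$ embedded antidiagonally, and hence has trace $+br$.
Let $\CT$ be the quotient of $\tV$ by the saturation of the image. It is tight. Since $I(F_V)$ and $\tV$ have trace zero,
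\[ \tr(\CT) = br, \qquad \rk(\CT) = N - 2hr + br^2. \]
Lemma~\ref{lemma:trace} says that $r \tr(\CT) \leq \rk(\CT)$. The terms with $b$ cancel, and we get $h \leq N/2r = ar$.
In the same way $h^{\ast} \leq ar$. Together with \eqref{lower bound} this gives $h = h^{\ast} = ar$.

\vspace{5pt}
\emph{Step 3: The invariant $j$.}
The restriction of $\tV$ to a general fiber of $\pr_2$ has $j=r$, and contains $F_V^{\oplus r}$ as a saturated subsheaf.
By Lemma~\ref{lemma:j} applied to the quotient, $j(F_V) \leq 1$. The same holds for $F_{V^{\ast}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Consider the complex
\[ A = Rp_{1\ast}( \rho^{\ast} V \otimes \omega_{\rho} \otimes p_2^{\ast} E^{\vee} ) \in D^b(S). \]
By adjunction $\Hom(F,A) = \Hom(\CG(F),V)$ for all $F \in D^b(S)$. By Proposition~\ref{prop:tight} we have $\CH^0(A) = F_V$.

\begin{lemma} \label{lemma:lift}
Let $\widehat{G}$ be a sheaf of type $E^{\vee}$ with $v(\widehat{G}) = a\, v(E^{\vee}) - \pt$.
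Suppose that there is a map from its derived dual $\widehat{G}^{\vee}$ to $A$ which is generically injective on $\CH^0$.
Then $V \cong \CV_F$ for some $F \in W$.
\end{lemma}
\begin{proof}
Let $c = \dim \Hom(E^{\vee},\widehat{G})$ and $G_0 = \widehat{G}/(E^{\vee})^{\oplus c}$.
Then $G_0$ is a non-zero sheaf of type $E^{\vee}$ with $\Hom(E^{\vee},G_0)=0$ and $\chi(E^{\vee},G_0) = -2c$.
So we can choose $c$ linearly independent classes in $\Ext^1(E^{\vee},G_0)$. They define an extension
\[ 0 \to G_0 \to G \to (E^{\vee})^{\oplus c} \to 0 \]
with $\Hom(E^{\vee},G)=0$. By Lemma~\ref{lemma:j}, $F = G^{\vee}$ lies in $W$.
The composition $F \to \widehat{G}^{\vee} \to A$ is generically non-zero, so it gives a non-zero map $\CG(F) \to V$.

The obstruction to extending this map over \eqref{triangle} lies in
\[ \bigoplus_{i=0,1} \Ext^i(E,F)^{\vee} \otimes \Ext^i(\CQ,V). \]
By \eqref{delta coefficient} we have $c_1(\CQ)/r^2 - c_1(V)/N = \delta/2r$, so $\mu(\CQ) > \mu(V)$.
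Both bundles are stable, and their discriminants are multiples of $c_2(X)$. Hence the obstruction space vanishes by (H3).
We obtain a non-zero map $\CV_F \to V$ between stable bundles with the same rank and first Chern class. It is an isomorphism.
\end{proof}

By Proposition~\ref{prop:key} there are three cases.

\vspace{5pt}
\emph{Case 1: $j(F_V)=1$.} Apply Lemma~\ref{lemma:lift} to $\widehat{G} = F_V^{\vee}$.

\vspace{5pt}
\emph{Case 2: $j(F_{V^{\ast}})=1$.}
Let $\CV'$ and $W'$ be the family and its base constructed from $E^{\vee}$. By Case 1, $V^{\ast} \cong \CV'_{F'}$ for some $F' \in W'$.
Consider the set of all $F' \in W'$ such that $(\CV'_{F'})^{\ast}$ is isomorphic to some $\CV_F$.
It is closed, by semicontinuity of $\Hom$, stability, and properness of $W$.
It contains the general $F'$, for which duality for $\rho$ gives $(\CV'_{F'})^{\ast} \cong \CG(F'^{\vee})$.
So it is all of $W'$, and $V$ is of the required form.

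\vspace{5pt}
\emph{Case 3: $j(F_V) = j(F_{V^{\ast}}) = 0$.}
Now $F_V \cong E^{\oplus a}$ and $F_{V^{\ast}} \cong (E^{\vee})^{\oplus a}$. With $\CE = (E \boxtimes E)^{\oplus a}$, we obtain a saturated embedding $\alpha : \CE \to \tV$ and a generically surjective map $\beta : \tV \to \CE$.
By Proposition~\ref{prop:tight} for $V$ and $V^{\ast}$, the map $\alpha$ is anti-invariant and $\beta$ is invariant under $\iota$. So $\beta \alpha = 0$.
Comparing ranks, we get an exact sequence
\begin{equation} \label{four term}
0 \to \CE \xrightarrow{\ \alpha\ } \tV \xrightarrow{\ \beta\ } \CE \to \CR \to 0.
\end{equation}
The sheaf $\CR$ is supported in codimension $2$, with cycle class $\ch_2(\CR) = r(\pt_1 + \pt_2)$.
An irreducible surface in $S \times S$ on which $L_1 L_2$ vanishes is a fiber of a projection.
So the support of $\CR$ has a component $\{p\} \times S$.

We claim that $\alpha$ kills a copy of $E$ on this fiber.
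Off $\Gamma$, the sequence \eqref{four term} is a locally free resolution. So there $\CR$ is Cohen--Macaulay and $\mathcal{E}xt^2(\CR,\CO) = \operatorname{coker}(\alpha^{\vee})$.
Let $S^{\circ} \subset S$ be the complement of a finite set, chosen so that $\{p\} \times S^{\circ}$ avoids $\Gamma$ and the other components of the support.
Take the parts of $\CR$ and of $\mathcal{E}xt^2(\CR,\CO)$ supported on $\{p\} \times S^{\circ}$ and push them forward by $\pr_2$.
This gives a non-zero vector bundle $T$ on $S^{\circ}$ and its dual $T^{\vee}$.

The bundle $T$ is a quotient of a sum of copies of $E$, and $T^{\vee}$ is a quotient of a sum of copies of $E^{\vee}$.
So $T$ is the image of a map between sums of copies of $E$. Since $E|_{S^{\circ}}$ is simple, $T$ is itself such a sum, and $\mathfrak{m}_p$ acts on it by constant matrices.
Therefore the restriction $T^{\vee}/\mathfrak{m}_p T^{\vee}$ of $\operatorname{coker}(\alpha^{\vee})$ to $\{p\} \times S^{\circ}$ is a non-zero sum of copies of $E^{\vee}$. This proves the claim.

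The claim says that the base change map $F_V \otimes \CO_p \to \CH^0(A \otimes^L \CO_p)$ is not injective.
Near $p$, represent $A$ by a complex of free modules $A^0 \xrightarrow{d^0} A^1 \xrightarrow{d^1} A^2$.
Then the torsion-free sheaf $\operatorname{im}(d^0) = A^0/F_V$ is not locally free at $p$.
Its double dual lies in $\ker(d^1)$, so $\CH^1(A)$ contains $\CO_p$.
Pulling back $\tau_{\leq 1} A$ along this inclusion gives a triangle
\[ F_V \to \widehat{F} \to \CO_p[-1] \]
and a map $\widehat{F} \to A$ which is the identity on $\CH^0$ and injective on $\CH^1$.
The triangle does not split, because $\Ext^1(\CO_p,A)=0$.
So $\widehat{G} = \widehat{F}^{\vee}$ is the kernel of a surjection $(E^{\vee})^{\oplus a} \to \CO_p$, and Lemma~\ref{lemma:lift} applies.

\vspace{5pt}
This proves (iv). Theorem~\ref{thm:main} follows from Lemma~\ref{lemma:family stable} and Proposition~\ref{prop:reduction}. \qed

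\section{Open questions} \label{sec:open}
\subsection{Other Mukai vectors}
The bundles $\CG(F)$ are studied in \cite{OG24} for more general orthogonal pairs $(E,F)$, including non-primitive $v(F)$.
The condition $j(F)=1$ was used above to prove local freeness, and again in the last step of the proof.

\begin{question}
Are the moduli spaces of stable bundles irreducible for all the invariants considered in \cite{OG24}?
\end{question}

\subsection{Higher dimension}
The triangle \eqref{triangle} makes sense on $S^{[m]}$, with $E^{\boxtimes m}$ in place of $E \boxtimes E$ and the object induced from $F \boxtimes E^{\boxtimes (m-1)}$ in place of $I(F)$.
However, the bound \eqref{lower bound} uses that the fibers of $S \times S \to S$ are surfaces.

\begin{question}
For $m \geq 3$, does every stable bundle on $S^{[m]}$ with persistent discriminant and with the Chern character of such a cone arise from the cone construction?
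\end{question}

\appendix
\section{Sheaves on the square of a K3 surface} \label{sec:appendix}
We keep $S$, $L$ and $E$ from Section~\ref{subsec:K3}, and the terms balanced and tight from Section~\ref{subsec:key}.
The arguments here are applications of standard restriction theorems \cite[Ch.~7]{HL} and of the structure of semistable bundles with vanishing Chern classes.

\subsection{Balanced and tight sheaves}
Restricting to general fibers shows that kernels and images of maps between balanced sheaves are balanced.
If $\CS \subset \CT$ are balanced, then $\CS$ agrees with its saturation in codimension $1$, and the saturation and the quotient by it are balanced.
In particular a reflexive $\CS$ is already saturated.
The number
\[ \kappa(\CT) = \Delta(\CT) L_1 L_2 / \rk(\CT) \]
is additive in short exact sequences of balanced sheaves, because they all have the same $c_1/\rk$.

\begin{lemma} \label{lemma:kappa}
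If $\CT$ is balanced, then $\kappa(\CT) \geq 0$.
\end{lemma}
\begin{proof}
Let $C, C' \in |kL|$ be general with $k \gg 0$.
The sheaf $\CT|_{C \times C'}$ is torsion-free, and it is semistable on the general fibers of both projections.
It is therefore semistable for $L_1+L_2$. Apply Bogomolov's inequality.
\end{proof}

It follows that the operations above preserve tight sheaves.
We also have
\[ \kappa(\CT) = \kappa(\CT^{\vee\vee}) + 2\, \ch_2(\CT^{\vee\vee}/\CT) L_1 L_2, \qquad [\Gamma] L_1 L_2 > 0. \]
Hence a tight sheaf has tight double dual and is locally free at the generic point of $\Gamma$.
So $\tr$ is defined and additive on equivariant tight sheaves, and it does not change under double duals or saturation.

\subsection{Box products}
\begin{lemma} \label{lemma:pushforward}
Let $\CT \neq 0$ be tight and reflexive, and let $B$ be a stable vector bundle of type $E$.
Then $M = \pr_{1\ast}(\CT \otimes \pr_2^{\ast} B^{\vee})$ is zero or a vector bundle of type $E$, and $M \boxtimes B \to \CT$ is a saturated embedding.
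For some $B$ we have $M \neq 0$.
\end{lemma}
\begin{proof}
The sheaf $M$ is reflexive, hence locally free. For $C,C'$ as above consider
\[ \CU = \big( \CT \otimes (E^{\vee} \boxtimes B^{\vee}) \big)|_{C \times C'}. \]
This is a semistable vector bundle with $c_1=0$ and $c_2=0$.
By \cite[Thm.~2]{Simpson} and \cite{Donaldson} it is an iterated extension of bundles given by irreducible unitary representations of $\pi_1(C) \times \pi_1(C')$.
These are box products of stable bundles of degree $0$.
Semistable bundles of degree $0$ on $C$ are closed under kernels, cokernels and extensions.
So $R^0 \pr_{1\ast} \CU$ and $R^1 \pr_{1\ast} \CU$ are such bundles. Consequently
\[ M' = \pr_{1\ast}\big( (\CT \otimes \pr_2^{\ast} B^{\vee})|_{C \times C'} \big) \]
is semistable with the same slope as $E|_C$, and its formation commutes with base change.

We show that $M|_C \to M'$ is an isomorphism. For $k \gg 0$ the ranks agree by the Enriques--Severi lemma.
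Choose a saturated embedding of $\CT \otimes \pr_2^{\ast} B^{\vee}$ in $\CO(cL_1+cL_2)^{\oplus n}$.
Then $M$ is saturated in $\CO(cL) \otimes H^0(S,cL)^{\oplus n}$, so it is a subbundle along $C$.
For $k>c$ the map $H^0(S,cL) \to H^0(C',cL)$ is injective.
So $M|_C \to M'$ is injective on every fiber, and hence an isomorphism. Thus $M$ is of type $E$.

On a general fiber of $\pr_1$ the map $M \boxtimes B \to \CT$ is the evaluation $\Hom(B,\CT_p) \otimes B \to \CT_p$, which is injective by stability.
So the map is an embedding. It is saturated because $M \boxtimes B$ is balanced and reflexive.

Finally take $p \in S$ very general, and let $B \subset \CT_p$ be a saturated stable subsheaf of type $E$. It is locally free.
For every $k$, a general curve through $p$ is a general member of $|kL|$, so we may choose $C$ through $p$.
Then $M'$ has non-zero fiber at $p$, and so $M \neq 0$.
\end{proof}

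\begin{lemma} \label{lemma:trace}
An equivariant tight sheaf $\CT$ satisfies $r\, |\tr(\CT)| \leq \rk(\CT)$.
\end{lemma}
\begin{proof}
We use induction on the rank, and may assume that $\CT$ is reflexive and non-zero.
By Lemma~\ref{lemma:pushforward} it has a saturated subsheaf $\CB = B' \boxtimes B$, with $B$ and $B'$ stable bundles of type $E$.
The intersection $\CB \cap \iota \CB$ is balanced and $\CB$ is stable. So either $\CB \cap \iota\CB = 0$ or $\CB = \iota \CB$.

In the first case $\CB \oplus \iota\CB$ is a saturated invariant subsheaf of trace $0$.
In the second case $B' \cong B$, and $\CB$ has trace $\pm \rk B$ and rank $(\rk B)^2 \geq r \rk B$.
In both cases the subsheaf satisfies the inequality, and the quotient does by induction.
\end{proof}

\end{document}
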